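\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Learn}{\mathsf{Learn}}
\newcommand{\hG}{\widehat G}
\newcommand{\hV}{\widehat V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Beating the Local Barrier for Sublinear Matching\\ in Graphs without Small Dense Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

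\begin{document}
\maketitle

\begin{abstract}
The size of a maximum matching can be estimated within $\epsilon n$ in $n^{2-\delta}$ time for some $\delta=\delta(\epsilon)>0$, and $\delta$ must tend to zero with $\epsilon$. The algorithm of Bhattacharya, Kiss, and Saranurak has $\delta$ exponentially small in $1/\epsilon$, and lower bounds for local algorithms suggest a barrier at $\delta=O(\epsilon)$. We show that on graphs without small dense subgraphs, bipartite or not, one can take
\[ \delta = 2^{-O(\log^{2/3}(1/\epsilon))}, \]
which is asymptotically larger than every fixed positive power of $\epsilon$. The bound holds with adjacency list or adjacency matrix queries, and it covers:
\begin{itemize}[itemsep=0pt]
\item stochastic block models with up to $n^{1/10}$ blocks and arbitrary edge probabilities;
\item random graphs with independent edges of arbitrary probabilities at most $n^{-\Omega(1)}$;
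\item all graphs of super-constant girth.
\end{itemize}
The known near-quadratic lower bounds are built from random graphs between blocks of vertices. Our result shows that no stochastic block model of the above kind can give an $n^{2-\poly(\epsilon)}$ lower bound.
\end{abstract}

\section{Introduction}

How accurately can the size $\mu(G)$ of a maximum matching be estimated without reading the graph? We consider the two usual kinds of access to an $n$-vertex graph $G=(V,E)$.
\begin{itemize}[itemsep=0pt]
\item \textbf{Adjacency lists:} a query returns the degree of a vertex or its $i$-th neighbor.
\item \textbf{Adjacency matrix:} a query tells whether two given vertices are adjacent.
\end{itemize}
An estimate $\widetilde\mu$ is a \emph{$(1,\epsilon n)$-approximation} if $\mu(G)-\epsilon n\le\widetilde\mu\le\mu(G)$.

Behnezhad~\cite{Beh} settled the time needed for a factor of about two: it is near-linear in $n$. Better ratios followed~\cite{BRRS,BRR23a,BKS23a}, until Bhattacharya, Kiss, and Saranurak~\cite{BKS} obtained a $(1,\epsilon n)$-approximation in $n^{2-\delta(\epsilon)}$ time in the matrix model. Behnezhad, Roghani, and Rubinstein~\cite{BRR24} proved that $\delta(\epsilon)\to0$ is necessary in the list model, and Azarmehr et al.~\cite{ABRR} proved it in the matrix model. What remains is the rate at which $\delta$ vanishes.

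The algorithm of~\cite{BKS} loses a constant factor in $\delta$ at each level of a recursion of depth at least $1/\epsilon$. One might hope to improve this to $\delta=\Theta(\epsilon)$, but there is a reason to expect no more. For maximum degree $\Delta$, local simulation uses $\Delta^{O(1/\epsilon^2)}$ queries~\cite{YYI}, which Cohen and Roghani~\cite{CR} recently reduced to $\Delta^{O(1/\epsilon)}$ for bipartite graphs. The latter is optimal for $\log^4n\le\Delta\le n^\epsilon$~\cite{BRR23b}. So local simulation can afford degrees only up to $n^{O(\epsilon)}$, while sampling an $n^{-\delta}$ fraction of the input cannot be expected to reveal the structure of degrees below $n^\delta$.

We show that this barrier can be passed by a wide margin, unless the graph contains many small dense pieces. For vertex sets $X,X'$, not necessarily disjoint, let $G[X,X']$ consist of the edges with one end in $X$ and the other in $X'$, and let $e_G(X,X')$ be their number.

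\begin{definition}\label{def:clump}
Let $c,\gamma>0$. A \emph{clump} is a subgraph with at most $n^c$ vertices and minimum degree more than $n^\gamma$. The graph $G$ is \emph{$(c,\gamma)$-unclumped} if, whenever $e_G(X,X')\le n^{1+2c}$, all clumps of $G[X,X']$ can be destroyed by deleting at most $n/\log n$ vertices.
\end{definition}

Every graph with no clump is unclumped. The definition also allows large dense parts, such as the dummy vertices adjacent to everything that appear in lower bounds.

\begin{theorem}[Main result]\label{thm:main}
For all $c,\epsilon\in(0,1/2)$ there are $\gamma>0$ and
\[ \delta= c\cdot 2^{-O(\log^{2/3}(1/\epsilon))} \]
such that the following holds. On any $(c,\gamma)$-unclumped graph, a $(1,\epsilon n)$-approximation of $\mu(G)$ can be computed with probability $1-1/\poly(n)$ using $\widetilde O(n^{2-\delta})$ time and queries, in either model. In the list model, given a bound $D$ on the degrees, $\widetilde O(Dn^{1-\delta})$ queries suffice.
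\end{theorem}

The constant in the exponent of $\delta$ is absolute. Elsewhere $c$ and $\epsilon$ are fixed, and the hidden constants depend on them very poorly. For bipartite graphs, K\H{o}nig's theorem gives the same result for minimum vertex cover.

Theorem~\ref{thm:main} does not settle the question for arbitrary graphs. We do not know whether such a bound holds in the presence of clumps, nor whether the power $2/3$ is optimal.

\subsection{Applications of the Main Theorem}

The following families satisfy the hypothesis. The proof is in Section~\ref{sec:families}.

\begin{proposition}\label{prop:families}
Fix $c,\gamma>0$ and let $n$ be large. The following graphs are $(c,\gamma)$-unclumped, the random ones with probability $1-o(1)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every graph of girth at least $4c/\gamma+3$.
\item A random graph with independent edges, each of probability at most $n^{-2c}$.
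\item For $c=1/10$, a stochastic block model with at most $n^{1/10}$ blocks. That is, edges are independent, and the probability of an edge is any function of the blocks of its ends.
\end{enumerate}
In (b) and (c), an adversary may afterwards add any graph of maximum degree at most $n^\gamma/2$.
\end{proposition}

\paragraph{Application 1: limits of lower-bound constructions.}
The hard instances of~\cite{BRR23a,BRR23b,BRR24,ABRR} consist of a constant number of vertex blocks joined by matchings and random graphs of different densities. One might try to sharpen them to a polynomial relation between $\epsilon$ and $\delta$. With independent edges, this cannot succeed.

\begin{corollary}
For every $a>0$ and all sufficiently small $\epsilon>0$, a single algorithm computes a $(1,\epsilon n)$-approximation in $o(n^{2-\epsilon^a})$ time, with probability $1-o(1)$, on every block model of Proposition~\ref{prop:families}(c). It is given neither the blocks nor the probabilities.
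\end{corollary}

\paragraph{Application 2: beating local simulation.}
On graphs of super-constant girth and maximum degree $D$, Theorem~\ref{thm:main} makes $Dn^{1-\epsilon^{o(1)}}$ list queries. Once $D\ge n^{2\epsilon}$, the bound $D^{1/\epsilon}$ already exceeds the size of the input. Thus the lower bound of~\cite{BRR23b} stops describing the complexity just outside the range where it was proved.

\paragraph{Application 3: random subgraphs of arbitrary graphs.}
Part (b) assumes no structure in the edge probabilities. In particular, the theorem applies to any graph once its edges are kept independently with probability $n^{-\Omega(1)}$.

\subsection{Our Techniques \& Background on Composing Oracles}

Sublinear matching algorithms build oracles on top of oracles, using two kinds of steps. If the current oracle costs $Q$, a \emph{local} step explores a graph of degree $\Delta=n^{O(\delta)}$ and multiplies $Q$ by a power of $\Delta$. A \emph{global} step evaluates the oracle at about $n^{1-\delta}/Q$ places, and later searches locally for one of those places. This roughly squares $Q$. Local algorithms need $1/\epsilon$ local steps, and~\cite{BKS} uses at least $1/\epsilon$ global ones. For a parameter $k$, we use $\poly(k,\log(1/\epsilon))$ local steps and only $O((\log(1/\epsilon)/\log k)^2)$ global steps. Taking $\log k\approx\log^{2/3}(1/\epsilon)$ gives the theorem. Three ideas are involved.

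\paragraph{An outer loop that is almost free.}
We use a primal--dual loop in the style of~\cite{PST,Zin}, which maintains a price for each vertex. The prices are read at a sample of vertices, and the answers are stored. The oracle that then searches for useful edges never consults the prices again. Its cost therefore does not compound, and the number of outer rounds can be an arbitrary constant.

\paragraph{Learning a cover from collisions.}
Think of the prices as a hidden set $Y$ that covers a well-spread fractional matching $W$. We learn a cheap set that covers $W$ and lies almost inside $Y$, by colliding random walks with walks started at the sample. Collisions of walks go back to Goldreich and Ron~\cite{GR}, and our estimator is of the bidirectional kind (see~\cite{BL}). It was noted in~\cite{BRR24} that collisions break a single level of their construction. The absence of clumps makes the walks spread, and this is its only use.

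\paragraph{Predicting where the missing edges are.}
The main new ingredient shows that few learning steps suffice. Fix an optimal matching, and consider its $m$ edges that are neither found nor covered by the learned sets. We maintain a prediction of their endpoints and improve it by multiplicative updates, as in boosting~\cite{AHK,TTV}. When no local test improves the prediction, it supports a fractional matching that imitates the missing edges, and $Y$ has only $O(m/k)$ slack on it. One learning step then accounts for all of $Y$ except for predicted mass $O(m/k)$. Every edge that is still missing touches a computable set of this small mass, so we gain $\Omega(\log k)$ bits about it. Only $O(\log(k/\epsilon))$ bits per edge are available, so $m$ soon drops by a factor of $\sqrt k$.

\section{Preliminaries}\label{sec:prelim}

We write $\mu=\mu(G)$, $[q]=\{1,\dots,q\}$, and $p(S)=\sum_{v\in S}p(v)$. All parameters denoted by $c,\epsilon,\delta,\gamma,k$ are constants, and $n$ is sufficiently large in terms of them. ``W.h.p.'' means with probability $1-1/\poly(n)$.

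A \emph{row query} returns all neighbors of a vertex. It takes $O(n)$ queries in either model, and $O(D)$ in the list model. An \emph{oracle} for a set or a function evaluates it at a given vertex. An oracle for a subgraph lists the edges at a given vertex. An oracle has \emph{cost} $Q$ if an evaluation takes at most $Q$ steps, where a step takes $\widetilde O(n)$ time and makes at most one row query. Random choices are stored when first made, so each oracle represents one fixed object.

We use the following result of Ghaffari. His algorithm simulates a local process and then runs greedy on a small component, so its time is also $\poly(d\log n)$.

\begin{proposition}[\cite{Gha}]\label{prop:mis}
Given an oracle for a graph with $\poly(n)$ vertices and maximum degree $d$, there is an oracle for a maximal independent set that w.h.p.\ makes $\poly(d\log n)$ calls per evaluation.
\end{proposition}

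The next two lemmas follow by the local augmentation method of~\cite{NO,YYI}. We prove them in Appendix~\ref{app}. All their inputs are given by oracles, and they hold w.h.p.

\begin{lemma}\label{lem:bmatch}
Let $B$ be a bipartite graph with maximum degree at most $\Delta\ge\log n$ and integer capacities $0\le\kappa(v)\le\Delta$. With $\Delta^{O(k^2)}$ calls per evaluation, there are oracles for a subgraph $W$ with $\deg_W\le\kappa$ and for vertex sets $C_0,\dots,C_{k-1}$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item every $C_t$ covers all edges of $B$ outside $W$;
\item $\kappa(C_t)\le(1+1/k)|E(W)|$ for some $t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:weighted}
Let $F$ be an $n$-vertex graph with maximum degree $d$ and edge weights in $[-1,1]$. With $(d\log n)^{\poly(1/\eta)}$ calls per evaluation, there is an oracle for a matching whose weight is within $\eta n$ of the maximum.
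\end{lemma}

We also use the standard guarantee of online gradient descent.

\begin{proposition}[\cite{Zin}]\label{prop:ogd}
Let $\mathcal B\subseteq[0,1]^N$ be a box, $\sigma_1\in\mathcal B$, and $T=\lceil\Lambda^2/\eta^2\rceil$. For any $g_r\in[-\Lambda,\Lambda]^N$, let $\sigma_{r+1}$ be the projection of $\sigma_r-\eta g_r/\Lambda^2$ to $\mathcal B$. Then $\frac1T\sum_{r\le T}\ip{\sigma_r-\sigma}{g_r}\le\eta N$ for every $\sigma\in\mathcal B$.
\end{proposition}

Finally, let $H$ contain each edge of $G$ independently with probability $n^{-\delta}$. We obtain $H$ with $O(n^{2-\delta})$ queries by sampling pairs, or with $O(Dn^{1-\delta})$ queries by sampling list positions and keeping an edge only when it is seen from its smaller end. As in filtering~\cite{LMSV}, w.h.p.
\begin{equation}\label{eq:sample}
e_G(X,X')\le n^\delta\big(2e_H(X,X')+32n\big)\qquad\text{for all }X,X'\subseteq V.
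\end{equation}
Indeed, if $e_G(X,X')\ge32n^{1+\delta}$, then the Chernoff bound gives $e_H(X,X')\ge n^{-\delta}e_G(X,X')/2$ except with probability $e^{-4n}$. There are $4^n$ pairs of sets.

\section{Searching for Underpriced Edges}\label{sec:search}

Let $q$ be the least even integer that is at least $1/\epsilon$. Put $b=\lceil n^{2\gamma}\rceil$ and $\Delta=\lceil n^{2\delta}\rceil$. A \emph{price vector} is a vector $y\in\{0,\frac1q,\dots,1\}^V$. The \emph{profit} of an edge $uv$ is $1-y_u-y_v$, and the edge is \emph{underpriced} if its profit is positive. This section proves the following.

\begin{theorem}\label{thm:search}
There are constants $C,\zeta>0$ and $\delta=c\cdot2^{-O(\log^{2/3}(1/\epsilon))}\le c/10$, depending only on $c$ and $\epsilon$, such that the following holds for all sufficiently small $\gamma>0$.

Let $G$ be $(c,\gamma)$-unclumped, let $H$ satisfy~\eqref{eq:sample}, and let $y$ be a price vector. With $O(n^{1-c/3})$ evaluations of $y$, $O(n^{1-\delta})$ row queries, and $\widetilde O(n^{2-\delta})$ further time, we can build an oracle for a subgraph $F\subseteq G$. The oracle has cost at most $n^{c/10}$ and never evaluates $y$. With probability $1-o(1)$, the graph $F$ has maximum degree at most $Cb$, and one of the following holds:
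\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $F$ has at least $\zeta bn$ underpriced edges;
\item $F$ has a matching of profit at least $\mu-\epsilon n-y(V)$.
\end{enumerate}
\end{theorem}

\paragraph{Unfolding.}
We turn prices into a set by an unfolding in the spirit of~\cite{KLST}. The graph $\hG$ has vertex set $\hV=V\times[q]$, of size $N=qn$. Each edge $uv$ of $G$ has $q$ \emph{copies} $\{(u,i),(v,q+1-i)\}$, $i\in[q]$. Thus $\hG$ is a disjoint union of $q/2$ bipartite graphs, which we call \emph{layers}. Define $\widehat H$ in the same way. Let
\[ Y=\{(v,i): i\le qy_v\}. \]
If a copy has no end in $Y$, then $qy_u+1\le i\le q-qy_v$, so its edge is underpriced.

For $F\subseteq G$ and $\sigma\in[0,1]^{\hV}$, define
\[ \val_F(\sigma)=\max_{M}\Big(q|M|+\sum_{(v,i):\,v\notin V(M)}\sigma(v,i)\Big), \]
where $M$ ranges over the matchings of $F$. This is monotone in $F$ and in $\sigma$. It is convex in $\sigma$ and $1$-Lipschitz in the $\ell_1$ norm. Also, $\val_F(\one_Y)/q$ equals $y(V)$ plus the maximum profit of a matching in $F$.

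\paragraph{Kernels.}
A \emph{$\beta$-kernel} is a subgraph $W\subseteq\hG$ of maximum degree at most $\beta$ in which each edge has weight $1/\beta$. We identify $W$ with its weighted adjacency matrix, which is symmetric with row sums at most one. Its total edge weight is $w(W)$. Its \emph{violation} is the weight of its edges with no end in $Y$.

Let $L=\lceil4/\gamma\rceil$. We say $W$ \emph{spreads} if deleting at most $N/\log n$ vertices leaves a matrix $W_0$ with $\|W_0^Le_v\|_2^2\le n^{-c/2}$ for every $v$, where $e_v$ is the unit vector at $v$.

\begin{lemma}[Learning a cover]\label{lem:learn}
Let $\theta\in(0,1/2)$ be a constant, and let $W$ be a $\beta$-kernel with an oracle of cost $Q\le n^{c/10}$. With $O(n^{1-c/3})$ evaluations of $y$ and $O(n^{1-\delta})$ steps, we can build an oracle for a set $Z'=\Learn(W)\subseteq\hV$. It has cost $O(\beta Q^2n^{2\delta})$ and never evaluates $y$. Moreover:
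\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the edges of $W$ with no end in $Z'$ weigh at most $\theta N$;
\item if $W$ spreads and has violation at most $\theta^4N$, then $|Z'\setminus Y|\le5\theta N$ with probability $1-o(1)$.
\end{enumerate}
If $W$ is stored explicitly, then $Z'$ can be computed explicitly from the same number of evaluations of $y$, in $\widetilde O(n^{1+2\delta}+\beta n)$ time and with no row queries.
\end{lemma}

\paragraph{The search procedure.}
The procedure maintains a \emph{state} $(F,Z)$, where $F\subseteq G$ and $Z\subseteq\hV$ are initially empty. To \emph{record} a $\beta$-kernel, we select each of its edges independently with probability $b/\beta$ and add the corresponding edges of $G$ to $F$. In particular, a $b$-kernel is recorded in full. We first run Algorithm~1, which makes $\hG-Z$ sparse.

\begin{quote}
\textbf{Algorithm 1 (start).} For $\beta=\lceil n^c\rceil$ and then for $\beta=b$, repeat the following.
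\begin{enumerate}[itemsep=0pt]
\item Compute an inclusion-maximal $\beta$-kernel $W$ in $\widehat H-Z$, and record it.
\item If $w(W)\ge\epsilon N/100$, add $\Learn(W)$ to $Z$. Otherwise add to $Z$ the vertices of degree $\beta$ in $W$, and finish with this $\beta$.
\end{enumerate}
Finally, add to $Z$ the vertices of degree more than $\Delta$ in $\hG-Z$. This last step is implicit: a vertex is tested by one row query when needed.
\end{quote}

\begin{lemma}\label{lem:start}
Let $\theta\le\epsilon/200$. Algorithm~1 makes at most $200/\epsilon+1$ iterations for each $\beta$. It adds at most $\epsilon N/8$ vertices to $Z$ other than through $\Learn$. Every kernel it computes spreads, and so does every $b$-kernel in the final graph $\hG-Z$.
\end{lemma}

We then run $J$ \emph{epochs}. Let $k$ be the least power of $8$ that is at least $\max\{2^{30},2^{\log_2^{2/3}(1/\epsilon)}\}$, and set
\[ A=1+2\ln\frac k\epsilon,\qquad R=\Big\lfloor\frac{4A}{\ln k}\Big\rfloor+1,\qquad K=\lceil8k^2A\rceil+R,\qquad J=\Big\lfloor\frac{2\ln(1/\epsilon)}{\ln k}\Big\rfloor+1. \]
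An epoch explores a tree of constant size. Each node holds its own copy of $F$ and two \emph{predictions} $p_1,p_2:\hV\setminus Z\to(0,1]$, extended by zero on $Z$. The analysis will choose one path in the tree.

\begin{quote}
\textbf{Algorithm 2 (one epoch, from state $(F,Z)$).} At the root, $p_1=p_2=\epsilon/k$ outside $Z$. At each node:
\begin{enumerate}[itemsep=0pt]
\item For $j=1,2$, apply Lemma~\ref{lem:bmatch} to $\hG-Z$ with capacities $\lfloor bp_j\rfloor$. This gives a $b$-kernel $W_j$ and sets $C_{j,t}$. Record $W_j$.
\item Let $\sigma$ minimize $\val_F(\sigma)-\ip{\sigma}{p_1+p_2}$, up to error $\epsilon N/4$, among the vectors in $[0,1]^{\hV}$ that equal $1$ on $Z$.
\item For each $j$ and each \emph{test} $\pi\in\{\sigma,-\one_{C_{j,0}},\dots,-\one_{C_{j,k-1}}\}$, create an \emph{update child} in which $p_j$ is replaced by $\min\{1,\,p_j\cdot(1-\pi/(4k))\}$, coordinatewise.
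\item Let $Z'=\Learn(W_1)$. Apply Lemma~\ref{lem:bmatch} to $\hG-(Z\cup Z')$ with capacities $\lfloor bp_1\rfloor$. This gives $W_3$ and sets $C_{3,t}$. For each $t$, create a \emph{learning child} in which $W_3$ is recorded and $p_1$ is replaced by $\min\{1,k^{1/3}p_1\}$ on $C_{3,t}$.
\end{enumerate}
A node is a leaf, and does nothing, if its path from the root has $K$ steps or $R$ learning steps. The new state $(F^+,Z^+)$ consists of the union of all copies of $F$, and the union of $Z$ with all sets $Z'$.
\end{quote}

Step 2 can be carried out locally.

\begin{claim}\label{cl:price}
If $F$ has maximum degree $O(b)$, then there is an oracle for $\sigma$ that makes $(b\log n)^{\poly(1/\epsilon)}$ calls to the oracles for $F,Z,p_1,p_2$.
\end{claim}
\begin{proof}
Put $p=p_1+p_2$ and $h(\sigma)=\val_F(\sigma)-\ip\sigma p$. Run Proposition~\ref{prop:ogd} with $\eta=\epsilon/8$ and $\Lambda=2$. Given $\sigma_r$, Lemma~\ref{lem:weighted} finds a matching $M_r$ that attains $\val_F(\sigma_r)$ up to $\epsilon N/8$, using the edge weights $1-\frac1q\sum_i(\sigma_r(u,i)+\sigma_r(v,i))$. Set $g_r(v,i)=\one[v\notin V(M_r)]-p(v,i)$. Then
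\[ h(\sigma_r)\le q|M_r|+\ip{\sigma_r}{g_r}+\epsilon N/8,\qquad\text{and}\qquad q|M_r|+\ip{\sigma}{g_r}\le h(\sigma)\ \text{ for every }\sigma. \]
So the average of the $h(\sigma_r)$ is at most $\min h+\epsilon N/4$. By convexity, the average of the $\sigma_r$ is as required. There are $O(1/\epsilon^2)$ iterations.
\end{proof}

\paragraph{The remaining constants.}
Let $C_0$ bound the number of kernels computed by Algorithm~1 and all $J$ epochs. By Lemma~\ref{lem:start} and the size of the trees, $C_0$ depends only on $\epsilon$. We set
\[ \theta=\frac{\epsilon}{40kC_0},\qquad\zeta=\frac{\theta^4}{2},\qquad C=2qC_0. \]
None of these depends on $\gamma$.

With probability $1-o(1)$, all oracles are correct and every call to $\Learn$ satisfies the implication in Lemma~\ref{lem:learn}(b). By the Chernoff bound, we may also assume that the selected part of each recorded kernel has maximum degree at most $2b$. Likewise, if the kernel has violation more than $2\zeta N$, then its selected part has at least $\zeta bN$ edges with no end in $Y$. We fix such an outcome, and suppose for a contradiction the following.

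\begin{assumption}\label{ass}
Neither (i) nor (ii) of Theorem~\ref{thm:search} holds for the final $F$.
\end{assumption}

Since (i) fails, each selected part has fewer than $q\zeta bn=\zeta bN$ edges with no end in $Y$. So every kernel has violation at most $2\zeta N=\theta^4N$. Lemmas~\ref{lem:learn} and~\ref{lem:start} then give $|Z'\setminus Y|\le5\theta N$ for every learned set. Using also that (ii) fails, we get at all times
\begin{equation}\label{eq:inv}
|Z\setminus Y|\le\frac{\epsilon N}8+5\theta C_0N\le\frac{\epsilon N}4,\qquad \val_F(\one_Y)\le q\mu-\epsilon N.
\end{equation}

\paragraph{Open copies.}
Fix a maximum matching $M^*$ of $G$. The copies of its edges form a matching in $\hG$. Such a copy is \emph{open} in state $(F,Z)$ if its edge is not in $F$ and neither of its ends is in $Z$.

\begin{claim}\label{cl:open}
Suppose $m$ copies are open, and let $P$ be the set of their ends. If $\sigma\in[0,1]^{\hV}$ equals $1$ on $Z$, then $\val_F(\sigma)\ge q\mu-m+\sigma(P)$. Consequently, under Assumption~\ref{ass}, $m\ge\epsilon N/2$.
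\end{claim}
\begin{proof}
Take $M=M^*\cap F$ in the definition of $\val_F$. The copies of the other edges of $M^*$ have distinct ends, all at unmatched vertices. Each of these copies that is not open contributes at least $1$, and the open ones contribute $\sigma(P)$. This proves the inequality. For $\sigma=\one_Z$, it and~\eqref{eq:inv} give $q\mu-m\le\val_F(\one_Y)+|Z\setminus Y|\le q\mu-3\epsilon N/4$.
\end{proof}

The heart of the proof is that each epoch closes most open copies.

\begin{lemma}\label{lem:epoch}
Under Assumption~\ref{ass}, if $m$ copies are open at the start of an epoch, then fewer than $m/\sqrt k$ are open at its end.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:search} via Lemmas~\ref{lem:learn}, \ref{lem:start}, and~\ref{lem:epoch}]
Initially at most $q\mu\le N/2$ copies are open. After $J$ epochs fewer than $k^{-J/2}N/2\le\epsilon N/2$ are open, contradicting Claim~\ref{cl:open}. So (i) or (ii) holds. Each recorded kernel adds at most $2qb$ to a degree of $F$, so the degrees are at most $Cb$.

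It remains to bound the costs, which does not use Assumption~\ref{ass}. After Algorithm~1, the oracles for $F$, $Z$, and $\hG-Z$ cost $O(\Delta)$. Take $\gamma$ so small that the factor in Claim~\ref{cl:price} is at most $\Delta$. If all oracles at a node cost at most $Q$, then those at an update child cost at most $Q\Delta^{O(k^2)}$, and those at a learning child cost at most $Q^2\Delta^{O(k^2)}$. The sets $Z'$ obey the latter bound too, and they are built only at nodes with fewer than $R$ learning steps. Passing to the next epoch costs a further factor of $O(\Delta)$. Hence every oracle has cost $Q$ with
\[ \log_nQ\le 2^{JR}\cdot JK\cdot O(k^2)\cdot\delta. \]
Choose $\delta$ to make the right side $c/10$. Both $J$ and $R$ are $O(\log^{1/3}(1/\epsilon))$, while $k$ and $K$ are $2^{O(\log^{2/3}(1/\epsilon))}$. So $\delta=c\cdot2^{-O(\log^{2/3}(1/\epsilon))}$. The preprocessing consists of at most $C_0$ calls to $\Learn$ and a constant number of passes over $H$.
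\end{proof}

\subsection{Proof of Lemma~\ref{lem:epoch}}

Suppose that $m_1\ge m/\sqrt k$ copies are open in $(F^+,Z^+)$. Call them \emph{survivors}, and let $P_1$ be the set of their ends. Survivors lie in no kernel of this epoch and touch none of its sets $Z'$.

At a node, consider the copies that are open with respect to $Z$ and the node's own $F$, and are not survivors. Let $m_2$ be their number and $P_2$ the set of their ends. Along a path, $P_1$ is fixed and $P_2$ can only shrink. For $j=1,2$, define the potential
\[ \Phi_j=p_j(\hV)+\sum_{v\in P_j}\ln\frac1{p_j(v)}\ \ge\ 0. \]
Shrinking $P_2$ does not increase $\Phi_2$. Truncating a value of $p_j$ at $1$ does not increase $\Phi_j$, since both $x$ and $x-\ln x$ are increasing for $x\ge1$. By Claim~\ref{cl:open}, $\epsilon N/k\le2m/k\le m_1$. So at the root,
\begin{equation}\label{eq:init}
\Phi_1\le Am_1,\qquad\Phi_1+\Phi_2\le Am.
\end{equation}

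Put $\xi=m/k$. Then $5\theta N\le\xi$ and $N/b\le\xi$. In what follows, $P_2$ and $m_2$ are measured after Step~1 of the node. Call a test $\pi$ for $p_j$ \emph{good} if $\ip{\pi}{p_j-\one_{P_j}}\ge\xi$.

\begin{claim}\label{cl:update}
The update child of a good test decreases $\Phi_j$ by at least $m/(8k^2)$.
\end{claim}
\begin{proof}
Let $\eta=1/(4k)$. We have $-\ln(1-x)\le x+x^2$ for $|x|\le1/2$, and $|P_j|\le2m$. So $\Phi_j$ changes by at most
\[ -\eta\ip{\pi}{p_j-\one_{P_j}}+\eta^2|P_j|\le-\frac m{4k^2}+\frac m{8k^2}.\qedhere \]
\end{proof}

\begin{claim}\label{cl:small}
If a node has no good test, then $p_1(Y\setminus Z')\le11\xi$.
\end{claim}
\begin{proof}
The edges of $W_j$ at a vertex $v$ weigh at most $p_j(v)$. So a set $S$ that covers edges of $W_j$ of total weight $w$ has $p_j(S)\ge w$.

\emph{The kernels are large.} Let $C_j$ be a set $C_{j,t}$ that satisfies Lemma~\ref{lem:bmatch}(b). Rounding the capacities loses at most $N/b\le\xi$, so
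\begin{equation}\label{eq:cover}
p_j(C_j)\le(1+1/k)\,w(W_j)+\xi.
\end{equation}
The open copies are edges of $\hG-Z$ outside $W_j$, so $|C_j\cap P_j|\ge m_j$. The test $-\one_{C_j}$ is not good, so $p_j(C_j)\ge m_j-\xi$. Since $m_j/k\le\xi$, we get
\begin{equation}\label{eq:large}
w(W_j)\ge m_j-3\xi\qquad(j=1,2).
\end{equation}

\emph{The predictions put little extra mass on $Y$.} Let $p=p_1+p_2$, which vanishes on $Z$. Comparing $\sigma$ with $\one_{Y\cup Z}$ and using~\eqref{eq:inv},
\[ \val_F(\sigma)-\ip\sigma p\le\val_F(\one_Y)+|Z\setminus Y|-p(Y)+\frac{\epsilon N}4\le q\mu-p(Y). \]
Claim~\ref{cl:open} gives $\val_F(\sigma)\ge q\mu-m_1-m_2+\sigma(P_1\cup P_2)$. As $\sigma$ is good for neither prediction,
\[ p_1(Y)+p_2(Y)\le m_1+m_2+\ip{\sigma}{p-\one_{P_1\cup P_2}}\le m_1+m_2+2\xi. \]
The violation of $W_2$ is at most $\xi$, so~\eqref{eq:large} gives $p_2(Y)\ge m_2-4\xi$. Therefore $p_1(Y)\le m_1+6\xi$.

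\emph{The learned set accounts for almost all of this mass.} By Lemma~\ref{lem:learn}(a) and~\eqref{eq:large}, $p_1(Z')\ge m_1-4\xi$. Since $|Z'\setminus Y|\le\xi$ and $p_1\le1$, we have $p_1(Y\cap Z')\ge m_1-5\xi$. Subtracting this from the bound on $p_1(Y)$ proves the claim.
\end{proof}

\begin{claim}\label{cl:boost}
If a node has no good test, then one of its learning children decreases $\Phi_1$ by at least $(m_1\ln k)/4$.
\end{claim}
\begin{proof}
The kernel $W_3$ avoids $Z'$ and has violation at most $\xi$. Hence $w(W_3)\le p_1(Y\setminus Z')+\xi\le12\xi$. As in~\eqref{eq:cover}, some set $C_3=C_{3,t}$ has $p_1(C_3)\le25\xi$.

Every survivor is an edge of $\hG-(Z\cup Z')$ outside $W_3$. So $|C_3\cap P_1|\ge m_1$. Multiplying $p_1$ by $k^{1/3}$ on $C_3$ thus decreases $\Phi_1$ by at least
\[ \frac{m_1\ln k}3-25k^{1/3}\xi\ \ge\ m_1\Big(\frac{\ln k}3-25k^{-1/6}\Big)\ \ge\ \frac{m_1\ln k}4, \]
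where we used $\xi\le m_1/\sqrt k$ and $k\ge2^{30}$.
\end{proof}

Now walk down from the root. Take the child of a good test when there is one, and otherwise the child given by Claim~\ref{cl:boost}. Neither potential ever increases. By~\eqref{eq:init} and Claim~\ref{cl:update}, the path has at most $8k^2A$ update steps. So it reaches a leaf only after $R$ learning steps. These decrease $\Phi_1$ by more than $Am_1$, which makes it negative. This contradiction proves Lemma~\ref{lem:epoch}.\qed

\subsection{Proof of Lemma~\ref{lem:learn}}

Let $h=\one_{\hV\setminus Y}$ and $f=Wh$. Thus $f(v)$ is the weight of the edges from $v$ to vertices outside $Y$. We first estimate high powers of $W$ applied to $h$, then approximate $f$ by such powers, and finally round.

\paragraph{Estimating $W^jh$ for a constant $j\ge2L$.}
A \emph{walk} moves from $u$ to $v$ with probability $W(u,v)$ and dies with the remaining probability. Set
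\[ s=\lceil n^{1-c/3}\rceil,\qquad t=\lceil n^{c/3-\delta}/Q\rceil,\qquad t'=\lceil Qn^{2\delta}\rceil. \]
In preprocessing, choose $s$ independent uniform \emph{seeds} in $\hV$ and evaluate $h$ on them. Run $t$ walks of length $j-L$ from each seed. Store
\[ g(u)=\frac N{st}\cdot\#\{\text{walks that end at }u\text{ and whose seed is outside }Y\}. \]
This takes $O(stQ)=O(n^{1-\delta})$ steps. By the symmetry of $W$, we have $\E g=W^{j-L}h$.

To evaluate the estimate $X_j(v)$, run $t'$ walks of length $L$ from $v$ and average $g$ over their ends, counting dead walks as zero. This costs $O(Q^2n^{2\delta})$, and $\E X_j=W^jh$.

\begin{claim}\label{cl:var}
If $W$ spreads, then $\E\|X_j-W^jh\|_1=o(N)$.
\end{claim}
\begin{proof}
First suppose that no vertices need to be deleted. Put $\rho=n^{-c/2}$. Since $\|W\|\le1$, we have $\|W^ie_v\|_2^2\le\rho$ for all $i\ge L$ and all $v$.

Given $g$, the mean of $X_j(v)$ is $(W^Lg)(v)$. This is an average of $s$ independent terms, one per seed. A walk from a uniform seed ends at any given vertex with probability at most $1/N$. By Jensen's inequality, each term has second moment at most $N^2\cdot\frac1N\sum_uW^L(v,u)^2\le N\rho$. So $(W^Lg)(v)$ has variance at most $N\rho/s$.

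The variance of $X_j(v)$ given $g$ is at most $\frac1{t'}\sum_uW^L(v,u)g(u)^2$. Its average over $v$ is at most $\|g\|_2^2/(t'N)$. Expand $\|g\|_2^2$ as a sum over ordered pairs of walks. Pairs with different seeds, pairs of distinct walks with one seed, and pairs of identical walks give the three terms of
\[ \E\|g\|_2^2\le N+\frac{N^2\rho}s+\frac{N^2}{st}. \]
Hence the mean squared error, averaged over $v$, is at most
\[ \frac{N\rho}s+\frac1{t'}\Big(1+\frac{N\rho}s+\frac N{st}\Big)=O(n^{-c/6}+n^{-\delta}). \]
The Cauchy--Schwarz inequality gives the claim in this case.

In general, let $S$ be the deleted set. Killing every walk that visits $S$ gives the same estimator $X_j^0$ for $W_0$, to which the above applies. Both $X_j-X_j^0$ and its mean $W^jh-W_0^jh$ are nonnegative. The entries of the mean sum to at most $(j+1)|S|$, since the length-$j$ walks that are in $S$ at a given time have total weight at most $|S|$. So the expected error grows by at most $2(j+1)|S|=o(N)$.
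\end{proof}

\paragraph{Approximating $f$.}
For an integer $r$, consider the polynomial
\[ \psi(x)=x\big(1-(1-x^2)^r\big)^L=\sum_{j>2L}a_jx^j. \]
On $[-1,1]$ it satisfies $|\psi(x)-x|\le L|x|(1-x^2)^r\le L/\sqrt r$. Choose a constant $r$ that makes this at most $\theta^4/2$. By the spectral theorem, $\|\psi(W)h-f\|_1\le\sqrt N\|\psi(W)h-f\|_2\le\theta^4N/2$. Define $\widetilde f=\sum_ja_jX_j$. If $W$ spreads, then Claim~\ref{cl:var} and Markov's inequality give, with probability $1-o(1)$,
\begin{equation}\label{eq:f}
\|\widetilde f-f\|_1\le\theta^4N.
\end{equation}

\paragraph{Rounding.}
Let $U=\{v:\widetilde f(v)\le\theta^2\}$, and let $W(v,U)$ be the weight of the edges from $v$ to $U$. Define
\[ Z'=(\hV\setminus U)\cup\{v:W(v,U)>\theta\}. \]
A membership test evaluates $\widetilde f$ at no more than $\beta+1$ vertices, which gives the stated cost. If $W$ is explicit, we take $Q=1$, evaluate $\widetilde f$ everywhere, and scan $W$ once.

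An edge with no end in $Z'$ has both ends in $U$, and each vertex outside $Z'$ sends weight at most $\theta$ to $U$. This proves (a).

For (b), assume~\eqref{eq:f}. The sum of $f$ over $\hV\setminus Y$ is twice the violation, so it is at most $2\theta^4N$. Hence at most $3\theta^2N$ vertices outside $Y$ lie outside $U$. Moreover,
\[ \sum_{v\notin Y}W(v,U)=f(U)\le\theta^2N+\theta^4N\le2\theta^2N. \]
So at most $2\theta N$ vertices outside $Y$ have $W(v,U)>\theta$. In total $|Z'\setminus Y|\le5\theta N$.\qed

\subsection{Proof of Lemma~\ref{lem:start}}

\paragraph{Termination and the added vertices.}
If $w(W)\ge\epsilon N/100$, then Lemma~\ref{lem:learn}(a) shows that $\Learn(W)$ covers weight at least $\epsilon N/200$. Each vertex covers weight at most one, and $W$ avoids $Z$. So $Z$ gains at least $\epsilon N/200$ vertices, which bounds the number of iterations.

The last iteration for each $\beta$ adds at most $2w(W)\le\epsilon N/50$ vertices. By maximality, every edge of $\widehat H-Z$ that remains belongs to $W$. So $\widehat H-Z$ then has maximum degree at most $\beta$.

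Let $X,X'\subseteq V$ be the vertices that remain on the two sides of a layer. Each edge of $G[X,X']$ has one or two copies in this layer, and the layer has no other edges. The same holds for $H$. So $e_H(X,X')\le\beta n$, and~\eqref{eq:sample} gives
\begin{equation}\label{eq:edges}
e_G(X,X')=O(\beta n^{1+\delta}).
\end{equation}
For $\beta=b$ and $2\gamma<\delta$, it follows that only $O(Nbn^\delta/\Delta)=o(N)$ vertices have degree more than $\Delta$ in $\hG-Z$. Altogether at most $\epsilon N/25+o(N)\le\epsilon N/8$ vertices are added other than through $\Learn$.

\paragraph{Spreading.}
A kernel with $\beta=\lceil n^c\rceil$ has $\|We_v\|_2^2\le1/\beta$, so it spreads. Once this value of $\beta$ is finished, \eqref{eq:edges} gives $e_G(X,X')\le n^{1+2c}$ in every layer. In each layer, delete the copies of the at most $n/\log n$ vertices given by Definition~\ref{def:clump}. This removes at most $N/\log n$ vertices in total.

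Consider a nonempty subgraph of what remains, with at most $n^c$ vertices. Its part in one layer projects to a subgraph of $G[X,X']$ that is not a clump. So it has a vertex of degree at most $n^\gamma$. Repeatedly removing such a vertex orients the subgraph with out-degrees at most $n^\gamma$.

Let $W$ be any later $b$-kernel, and let $W_0$ be its restriction to the remaining vertices. For $|S|\le n^c$, the orientation writes the submatrix $W_0[S]$ as $(B+B^{\mathsf T})/b$, where $B$ is a $0/1$ matrix with row sums at most $n^\gamma$ and column sums at most $b$. Hence
\[ \|W_0[S]\|\le2\sqrt{n^\gamma b}/b\le2n^{-\gamma/2}. \]

Now let $x\ge0$ be a vector with $\|x\|_1\le1$, and put $z=n^c/(b+1)$. Write $x=x'+x''$, where $x'$ holds the entries above $1/z$. Then $\|x''\|_2\le z^{-1/2}$. The support of $x'$ has at most $z$ vertices, so together with its neighbors it forms a set $S$ of size at most $n^c$. Therefore
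\[ \|W_0x\|_2\le2n^{-\gamma/2}\|x\|_2+z^{-1/2}. \]
Iterating from $x=e_v$ gives $\|W_0^Le_v\|_2\le(2n^{-\gamma/2})^L+2z^{-1/2}\le n^{-c/4}$, provided that $\gamma<c/4$. So $W$ spreads.\qed

\section{The Final Algorithm}\label{sec:final}

We now prove Theorem~\ref{thm:main}. We obtain error $8\epsilon n$, and rescaling $\epsilon$ then gives the statement. Take $C,\zeta,\delta$ from Theorem~\ref{thm:search} and set
\[ \lambda=q/\zeta,\qquad\Lambda=1+\lambda C,\qquad T=\lceil\Lambda^2/\epsilon^2\rceil. \]
These constants do not depend on $\gamma$, which we choose last.

\begin{quote}
\textbf{Algorithm 3.} Sample $H$ and set $\widetilde y_1=0\in[0,1]^V$. For $r=1,\dots,T$, define the following by oracles.
\begin{enumerate}[itemsep=0pt]
\item Round $\widetilde y_r$ up to multiples of $1/q$ to get $y_r$. Apply Theorem~\ref{thm:search} to $y_r$ to get $F_r$.
\item Let $M_r$ be a matching of $F_r$ with nonnegative profit within $\epsilon n$ of the maximum. It is given by Lemma~\ref{lem:weighted}, after dropping edges of negative profit.
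\item Let $x_r$ put weight $1$ on each edge of $M_r$, plus weight $\lambda/b$ on each underpriced edge of $F_r$. Let $\ell_r(v)\le\Lambda$ be the total weight at $v$.
\item Let $\widetilde y_{r+1}$ be $\widetilde y_r-\epsilon(1-\ell_r)/\Lambda^2$, clipped to $[0,1]$.
\end{enumerate}
Apply Lemma~\ref{lem:weighted} with unit weights and $\eta=\epsilon$ to $F^*=\bigcup_rF_r$. Estimate the size of the resulting matching within $\epsilon n$ from $O(\epsilon^{-2}\log n)$ random vertices. Return this estimate minus $\epsilon n$.
\end{quote}

\begin{lemma}\label{lem:value}
With probability $1-o(1)$, $\mu(F^*)\ge\mu-5\epsilon n$.
\end{lemma}
\begin{proof}
Assume that all $T$ searches succeed. Write $|x|$ for the total weight of $x$. The profit of $x_r$ is $|x_r|-\ip{y_r}{\ell_r}$. In case (i) of Theorem~\ref{thm:search}, it is at least $(\lambda/b)\cdot\zeta bn/q=n$. In case (ii), it is at least $\mu-2\epsilon n-y_r(V)$. Since $\widetilde y_r\le y_r\le\widetilde y_r+\epsilon$, both cases give
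\[ |x_r|+\ip{\widetilde y_r}{\one-\ell_r}\ge\mu-3\epsilon n. \]
Let $\bar x$ and $\bar\ell$ be the averages over $r$. Apply Proposition~\ref{prop:ogd} with $g_r=\one-\ell_r$, comparing with the indicator of $\{v:\bar\ell(v)>1\}$. This yields
\[ |\bar x|-\sum_v\max\{\bar\ell(v)-1,0\}\ge\mu-4\epsilon n. \]
Lowering edge weights at overloaded vertices therefore gives a fractional matching $x\le\bar x$ with $|x|\ge\mu-4\epsilon n$.

The vector $\bar x$ is an average of matchings plus a vector with entries at most $\lambda/b$. So for an odd set $S$, the weight of $x$ inside $S$ is at most
\[ \min\Big\{\frac{|S|}2,\ \frac{|S|-1}2+\frac{\lambda|S|^2}b\Big\}. \]
Use the first bound when $|S|\ge1/\epsilon$. Use the second when $3\le|S|<1/\epsilon$, where $\lambda|S|^2/b\le\epsilon$. In both cases $(1-\epsilon)x$ has weight at most $(|S|-1)/2$ inside $S$. By Edmonds' theorem~\cite{Edm}, $(1-\epsilon)x$ lies in the matching polytope of $F^*$, and the lemma follows.
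\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:value} and the Chernoff bound, the output lies in $[\mu-8\epsilon n,\mu]$ with probability $1-o(1)$.

An evaluation of $\widetilde y_{r+1}$ makes $(b\log n)^{\poly(1/\epsilon)}$ calls to $\widetilde y_r$ and $F_r$. The oracle for $F_r$ costs at most $n^{c/10}$ and does not call $\widetilde y_r$. So every price oracle, and the oracle for the final matching, costs at most
\[ n^{c/10}\cdot(b\log n)^{T\cdot\poly(1/\epsilon)}\le n^{c/5} \]
once $\gamma$ is small enough. The searches evaluate prices $O(n^{1-c/3})$ times, which takes $O(n^{1-2c/15})=O(n^{1-\delta})$ steps.

In all, the algorithm samples $H$, makes $O(n^{1-\delta})$ row queries, and runs in $\widetilde O(n^{2-\delta})$ time. This gives the stated query bounds in both models. Finally, we repeat the algorithm $O(\log n)$ times, abort any run that exceeds its budget, and return the median output.
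\end{proof}

\section{Proof of Proposition~\ref{prop:families}}\label{sec:families}

\emph{(a)} A graph with minimum degree more than $n^\gamma$ and girth at least $2r+1$ has at least $(n^\gamma-1)^r$ vertices. For $r=\lceil2c/\gamma\rceil$, this exceeds $n^c$. So there is no clump.

\emph{(b)} Let $t=\lceil3/c\rceil$. Even after the adversary's edges are added, a clump on $s\le n^c$ vertices contains at least $sn^\gamma/4\ge ts$ random edges. The probability that some set of $s$ vertices spans this many is at most
\[ n^s\Big(\frac{e\,s^2n^{-2c}}{2ts}\Big)^{ts}\le(n\cdot n^{-ct})^s\le n^{-2s}. \]
Summing over $s$ shows that there is no clump with probability $1-o(1)$.

\emph{(c)} Call a pair of blocks, possibly equal, \emph{dense} if its edge probability exceeds $n^{-1/5}$. By (b), the edges of the other pairs and the adversary's edges together contain no clump. Consider subsets of the two blocks of a dense pair, each of size at least $n^{3/4}$. The expected number of edges between them is at least $n^{13/10}/4$. By the Chernoff bound and a union bound over at most $4^n$ choices, w.h.p.\ all such subsets have more than $n^{6/5}$ edges between them.

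Now suppose $e_G(X,X')\le n^{6/5}$. For every block $B$, delete $X\cap B$ if it has fewer than $n^{3/4}$ vertices, and do the same for $X'\cap B$. This deletes at most $2n^{17/20}$ vertices. It removes every random edge of a dense pair from $G[X,X']$, so no clump remains.\qed

\appendix
\section{Implementation Details}\label{app}

Both proofs below are standard and are included for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:bmatch}]
View $B$ as a flow network with unit edge capacities, in which each vertex $v$ has $\kappa(v)$ unit \emph{slots}. Start with $W=\emptyset$ and run phases for the lengths $1,3,\dots,2k-1$. In each phase, consider the augmenting paths of the current length, each tagged with a free slot at both ends. Two tagged paths conflict if they share an edge or a slot. Augment along a maximal conflict-free family. This is a blocking flow, so the length of the shortest augmenting path increases~\cite{Din}. The conflict graph has degree $\Delta^{O(k)}$. By Proposition~\ref{prop:mis}, each phase multiplies the number of calls by $\Delta^{O(k)}$.

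Now direct the edges outside $W$ from left to right, and the edges of $W$ from right to left. Let $d(v)$ be the distance to $v$ from the left vertices that have a free slot. For $0\le t<k$, set
\[ C_t=\{\text{left }u:d(u)>2t\}\cup\{\text{right }v:d(v)\le2t+1\}. \]
Membership is decided by a search of depth $2k$. An edge $uv$ outside $W$ with $d(u)\le2t$ has $d(v)\le2t+1$, which proves (a).

No vertex of $C_t$ has a free slot, since there is no augmenting path of length at most $2k-1$. So $\kappa(C_t)$ is at most $|E(W)|$ plus the number of edges of $W$ with both ends in $C_t$. The left end of such an edge has distance exactly $2t+2$. These edge sets are therefore disjoint for different $t$, and one of them has size at most $|E(W)|/k$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Start with $M=\emptyset$, and put $a=\lceil4/\eta\rceil$. An \emph{augmentation} is an alternating path or cycle with at most $a$ edges outside $M$, whose symmetric difference with $M$ is a matching. In each round, apply a maximal vertex-disjoint family of augmentations that each gain at least $\eta/4$. By Proposition~\ref{prop:mis}, a round multiplies the number of calls by $(d\log n)^{O(a)}$.

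Suppose $M$ is more than $\eta n$ below an optimal matching $M'$. Deleting at most $n/a$ edges of $M'$ splits $M\triangle M'$ into vertex-disjoint augmentations with total gain at least $3\eta n/4$. There are at most $n$ of them, and each gains $O(a)$. So $\Omega(\eta n/a)$ of them gain at least $\eta/4$. Each augmentation has $O(a)$ vertices, so a maximal family has $\Omega(\eta n/a^2)$ members. The round therefore gains $\Omega(\eta^4n)$. The weight of $M$ never decreases and is at most $n$, so $O(\eta^{-4})$ rounds suffice.
\end{proof}

\end{document}
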